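\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bd}{\partial}

\title{Annular Dehn fillings at distance three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when two Dehn fillings at distance $3$ on a simple 3-manifold $M$
both contain essential annuli. Apart from three specific examples, the filling
torus lies in a block of one of two standard kinds. If $\bd M$ consists of tori,
then $M$ is the magic manifold, a filling of it, or one of two fillings of the
4-chain link exterior. It follows that two Seifert fibered fillings on a
hyperbolic manifold with at least two cusps have distance at most $2$, which is
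sharp.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact, connected, orientable 3-manifold, and let $T_0$ be a torus
component of $\bd M$. For a slope $r$ on $T_0$, write $M(r)$ for the result of
gluing to $T_0$ a solid torus with meridian $r$, and write $\Delta(r_1,r_2)$ for
the geometric intersection number of two slopes. A 3-manifold is \emph{annular}
if it contains an essential annulus, and \emph{simple} if it contains no
essential sphere, disk, annulus or torus. By Thurston's theorem, if $M$ is simple
then it is hyperbolic.

Suppose that $M$ is simple and that $M(r_1)$ and $M(r_2)$ are annular. Gordon
\cite{Go1} showed that $\Delta=\Delta(r_1,r_2)\le5$, and Gordon and Wu
\cite{GW2} showed that if $\Delta\ge4$ then $M$ is one of three link exteriors.
At distance $3$ there are many more examples. Infinitely many come from the magic
manifold \cite{GW1}, and Frigerio, Martelli and Petronio \cite{FMP} found
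examples with a boundary component of any genus $g\ge2$, whose number grows
superexponentially with $g$. Lee \cite{L} proved that if $\Delta=3$ and $\bd M$
consists of tori then there are at most three of them; see Lee and Teragaito
\cite{LT} for an annular and a toroidal filling. In this paper we extend the
classification of Gordon and Wu to $\Delta=3$, with no assumption on $\bd M$.

Let $M_2$, $M_3$ and $M_4$ be the exteriors of the Whitehead link and of the
chain links $6^3_1$ and $8^4_2$, with the slope conventions of \cite{MPR}. Thus
$M_3$ is the magic manifold. We list filling slopes in cyclic order, a dot marks
an unfilled torus, and $T_0$ is always the first torus. We also need two kinds of
submanifold.

Let $V$ be a regular neighborhood of the union of $T_0$ and an arc from $T_0$ to
$\bd M-T_0$. Its frontier is a once-punctured torus $T'$. Suppose that outside
$V$ there are three rectangles, the \emph{pages}, which have one side in common
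and are otherwise disjoint. Suppose that each page has its opposite side on $T'$
and its other two sides on $\bd M$, and that the three sides on $T'$ are
essential arcs of slopes $a$, $b$, $a+b$. We call a regular neighborhood of $V$
and the pages a \emph{hexagonal block}, and we call $a-b$, $a+2b$, $2a+b$ its
slopes. In the examples of \cite{FMP} such a block is formed by the two
tetrahedra at a cusp.

The \emph{magic block} $X$ is constructed in Section 5. It is the exterior in
$M_3$ of a certain unknotting tunnel from the second boundary torus to the third.
Let $S\subset\bd X$ be the once-punctured torus that remains of the third torus,
and let $\gamma\subset S$ be a meridian.

\begin{theorem}\label{main}
Let $M$ be a simple 3-manifold, and let $r_1,r_2$ be slopes on $T_0$ with
$\Delta(r_1,r_2)=3$. Then $M(r_1)$ and $M(r_2)$ are both annular if and only if,
up to homeomorphism, one of the following holds.
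\begin{enumerate}
\item $M=M_3$, or $M=M_3(\cdot,\cdot,s)$ with $s\notin\{\infty,0,1,2,3\}$, and
$\{r_1,r_2\}=\{0,3\}$.
\item $M=M_2$, and $\{r_1,r_2\}=\{0,3\}$.
\item $M=M_4(\cdot,-2,\cdot,-2)$ or $M_4(\cdot,-\frac12,4,\cdot)$, and
$\{r_1,r_2\}=\{-1,2\}$.
\item $M$ contains a hexagonal block, and $r_1,r_2$ are two of its slopes.
\item $M=X\cup_SY$ for some 3-manifold $Y$, and $\{r_1,r_2\}=\{0,3\}$. Moreover,
either $\gamma$ is joined to $\bd M$ by an annulus in $Y$, or $\gamma$ lies on
the boundary of a solid torus in $Y$ and winds around it at least twice.
\end{enumerate}
If both fillings are annular and $\bd M$ consists of tori, then {\rm(1)},
{\rm(2)} or {\rm(3)} holds.
\end{theorem}

Gordon and Wu deduced from their theorem that two Seifert fibered fillings with
nonempty boundary have distance at most $3$, and they left open whether this is
best possible \cite[Corollary 1.2]{GW2}. It is not.

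\begin{corollary}\label{seifert}
Let $M$ be a hyperbolic 3-manifold with at least two torus boundary components.
If $M(r_1)$ and $M(r_2)$ are Seifert fibered, then $\Delta(r_1,r_2)\le2$.
\end{corollary}

The slopes $1$ and $3$ on the Whitehead link exterior realize this bound.

As in \cite{GW2}, the proof uses the graphs of intersection of two punctured
surfaces. We allow M\"obius bands as well as annuli, which removes Scharlemann
cycles of length two. Suppose that the surfaces have $m$ and $n$ punctures. Each
graph has $3mn$ edge ends, belonging to positive, negative and boundary edges.
In the generic case we show that each kind accounts for at most $mn$ ends, and
that equality is incompatible with the way the two slopes cross on $T_0$. All
the examples come from the remaining cases, where one surface has at most two
punctures.

Section 2 sets up the graphs and proves their basic properties. Section 3
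excludes the generic case. Section 4 treats twice-punctured annuli with
Scharlemann cycles, and Section 5 treats once-punctured surfaces. Together they
leave only the two blocks and at most three further examples. In Section 6 we
identify these and prove Theorem \ref{main} and Corollary \ref{seifert}. The
known lists of exceptional fillings of $M_3$ and $M_4$ are used only there.

\section{Preliminary lemmas}

Throughout, $M$ is simple and $\Delta(r_1,r_2)=3$. The distance bounds of
Gordon--Luecke, Scharlemann, Wu and Gordon--Wu, collected in
\cite[Table 2.1]{Go2}, give the following.
\begin{itemize}
\item[$(*)$] If each of $M(r_1)$, $M(r_2)$ contains an essential sphere, disk or
annulus, then both are irreducible, $\bd$-irreducible and annular.
\end{itemize}
Until Section 6 we assume that both fillings are annular. The frontier of a
neighborhood of a properly embedded M\"obius band in $M(r_i)$ is then an
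essential annulus, its \emph{double}. The \emph{weight} of an annulus is the
number of times it meets the core of the filling solid torus, and the weight of
a M\"obius band is that of its double. In each $M(r_i)$ choose an essential
annulus or a M\"obius band of least weight, \emph{taking a M\"obius band if
possible}.

Call these two surfaces $P$ and $Q$, in either order. Every statement below has
a twin in which they are exchanged. They meet the filling solid tori in meridian
disks $u_i$ ($i\in\mathbb Z/m$) and $v_j$ ($j\in\mathbb Z/n$), numbered
successively. Let $N$ be the filling containing $Q$, let $K$ be its core, and let
$K_{j,j+1}$ be the arc of $K$ from $v_j$ to $v_{j+1}$.

The surfaces $F_P=P\cap M$ and $F_Q=Q\cap M$, or their doubles, are
incompressible and $\bd$-incompressible. Isotope them so that their boundaries
meet minimally on all of $\bd M$, and every component of $F_P\cap F_Q$ is
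essential in both. The arcs that meet $T_0$ are the edges of a graph $G$ in $P$
with vertices $u_i$, and of a graph $H$ in $Q$ with vertices $v_j$. An edge with
both ends on $T_0$ is \emph{interior}. The others are boundary edges, which we
call \emph{legs}. An \emph{end} will mean an end on $T_0$. An end in
$\bd u_i\cap\bd v_j$ has label $j$ in $G$ and label $i$ in $H$. A \emph{family}
is a maximal set of parallel edges. A \emph{closed face} is a disk face that
misses the boundary of the surface, and a \emph{band} is a face between two
adjacent parallel legs.

In the universal cover of $T_0$, the curves $\bd u_i$ and $\bd v_j$ lift to the
columns and rows of the integer grid. Since $\Delta=3$, the axes can be oriented
so that $\pi_1T_0$ is generated by the translations
\[ t=(m,n),\qquad \rho=(3m,0). \]
An interior edge of $G$ is \emph{positive} if the corner above one end and the
corner below the other lie on the same side of it, and \emph{negative} otherwise.
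For $H$, use left and right. On an orientable subsurface the vertices have signs,
and the positive edges are those joining vertices of equal sign. Let $G^+$ consist
of all the vertices and the positive edges of $G$.

A \emph{Scharlemann cycle} bounds a closed face whose edges are all positive and
whose corners all have the same labels $(j,j+1)$. A \emph{level edge} is a
positive edge with equal labels at its two ends.

\begin{lemma}\label{basic}
{\rm(1)} An interior edge is positive in $G$ if and only if it is negative in $H$.

{\rm(2)} No two edges are parallel in both graphs.

{\rm(3)} Suppose $Q$ is an annulus and $G$ has a Scharlemann cycle. Then $Q$
separates $N$, and the edges of the cycle do not lie in a disk in $Q$. If $n>2$,
all Scharlemann cycles of $G$ have the same labels. The same holds if $Q$ is
replaced by the double of a M\"obius band of least weight.

{\rm(4)} A family of negative edges of $G$ has at most $n$ edges.
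\end{lemma}

\begin{proof}
For (1)--(3) see \cite[Lemmas 2.1 and 2.2]{GW2}, applied to the doubles where
necessary. These statements use only that $M$ is simple, that $N$ is irreducible
and $\bd$-irreducible, and that the annuli have least weight.

For (4), suppose $e_0,\dots,e_n$ are parallel negative edges, where $e_i$ has
ends $(0,i)$ and $(k,d+i)$, with $0\le d<n$. In $H$ the first $n$ of them form
disjoint two-sided cycles through all the vertices. If $d=0$ these are loops,
essential by an innermost disk argument. Then $e_0$ and $e_n$ are parallel in $H$,
contrary to (2). If $d>0$, consider the cycle through $e_0$. The ends of $e_0$, of
$e_n$, and of the next edge of this cycle lie at $0,-m,k-m$ on $v_0$, and at
$k,k-m,0$ on $v_d$. These triples have the same cyclic order modulo $3m$, so
$e_n$ joins the two sides of the cycle. But the cycle separates $Q$.
\end{proof}

\begin{lemma}\label{sch}
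Suppose $n\ge2$.

{\rm(1)} If $Q$ is a M\"obius band then $G$ has no Scharlemann cycle. Level edges
of $G$ occur only if $Q$ is a M\"obius band, and they all have the same label.

{\rm(2)} If $Q$ is an annulus then a Scharlemann cycle has length at least $3$.
The part of $\bd N$ on the same side of $Q$ as its face is an annulus, which
$\bd P$ meets in spanning arcs.
\end{lemma}

\begin{proof}
Given a Scharlemann cycle with labels $(1,2)$, tube $Q$ along $K_{12}$ and
compress along the face. The result is homeomorphic to $Q$, has the same boundary,
and meets $K$ in $n-2$ points. This is impossible for a M\"obius band. For an
annulus the result must be boundary parallel, on the side away from $Q$. This
gives the last assertion, since $\bd P$ and $\bd Q$ meet minimally.

A level edge is a one-sided loop in $H$, and any two such loops meet. Finally,
the face of a Scharlemann cycle of length 2 extends to a M\"obius band containing
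$K_{12}$ and bounded by a core of $Q$. Add the half of $Q$ with fewer vertices,
and perturb. We get a properly embedded M\"obius band meeting $K$ at most $n/2$
times, contrary to the choice of $Q$.
\end{proof}

For $n\ge2$, the labels of Scharlemann cycles and of level edges of $G$, and the
corresponding vertices of $H$, are called \emph{singular}. The singular vertices
and the edges in question form a connected subgraph of $H$ that does not lie in a
disk. An \emph{$x$-edge} is a positive edge with the label $x$ at an end. An
\emph{$x$-face} is a closed face of the graph formed by all the vertices and the
$x$-edges.

The next lemma is modeled on the work of Lee, Oh and Teragaito \cite{LOT} on
$x$-faces, which builds on \cite{HM} and \cite{Ho}. The clusters in the proof
come from there. We give the argument in full.

\begin{lemma}\label{xface}
Suppose $n\ge2$ and $G$ has an $x$-face $D$. Then $Q$ is an annulus and $x$ is
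singular. If $n>2$, then $D$ is bounded by a Scharlemann cycle.
\end{lemma}

\begin{proof}
First let $Q$ be an annulus of least weight, possibly a double. When cut open,
$D$ is a polygon divided by disjoint positive diagonals. Regard the labels as
integers from $x$ to $x+n$, and call $i$ the \emph{index} of a corner $(i,i+1)$.
An edge with labels $a<b$ \emph{points into} the side on which its corners have
indices $a$ and $b-1$. The edges of $\bd D$ point into $D$. Go around a face in
the direction in which labels increase along corners. Then the index does not
increase across an edge that points into the face.

The faces in $D$ form a tree, so one of them has all its edges pointing in, and
this face is bounded by a Scharlemann cycle. If $x$ is singular and $n>2$, its
edges are $x$-edges, so it is $D$. Suppose then that $x$ is not singular. Thus
$n\ge4$, and we may assume that the Scharlemann cycles have labels $(1,2)$, where
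$x\le0$ and $3\le x+n$. Call their side of $Q$ black and the other side white.

Join faces across the edges of Scharlemann cycles. The resulting clusters also
form a tree, so there is a cluster into which all its boundary edges point. It
contains $s\ge1$ Scharlemann faces. Let $f$ be any other face in it. Each edge of
$f$ either points into $f$, or is a $(1,2)$-edge of one of these Scharlemann
cycles, across which the index jumps from $0$ to $2$. There is at least one edge
of the second kind. Hence $f$ is white, its corners have indices $0$ and $2$, and
it has a $(0,3)$-edge.

Tube $Q$ along $K_{12}$ and cap off its boundary, to get a torus. The $s$
Scharlemann cycles are parallel curves on it, with a common length $p$. Both
components of $\bd Q$ lie in the same annulus between these curves, since neither
bounds a disk in $N$. Number the edges of the cycles $e_i$, $i\in\mathbb Z/sp$,
in order around $v_1$. Then $e_i$ and $e_{i+s}$ belong to the same cycle. These
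edges cut $Q$ into sectors, with sector $i$ between $e_i$ and $e_{i+1}$. We may
assume that the adjacent vertices $v_0,v_3$ lie in sector $0$. The components of
$\bd Q$ lie in sectors $h,h'$, where $0\le h<h'<sp$ and $h\equiv h'\pmod s$.

The cluster has $s(p-1)+1$ white faces, and each $e_i$ lies on just one of them.
So for each $k=0,\dots,s$ there is a white face $f_k$ whose $(1,2)$-edges all lie
in
\[ W_k=\{e_{k-s+1},\dots,e_k\}. \]
Let $\Sigma$ be $Q$ tubed along $K_{01}$ and $K_{23}$. We claim that for some $k$
the curves $\bd f_{k-1}$ and $\bd f_k$ are not isotopic in $\Sigma$. Each curve
crosses the tubes always in the same direction, so an annulus between two of them
is cut into rectangles by $\bd v_0,\dots,\bd v_3$. If the claim fails, there is
therefore an isotopy class $I$ of edges $e_i$ in $Q-(v_0\cup\dots\cup v_3)$ that
meets every $W_k$. The indices of $I$ lie in one of $[1,h]$, $[h+1,h']$,
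$[h'+1,sp]$. As $I$ meets $W_0$ and $W_s$, they lie in the second, with $h<s$ and
$h'=h+s(p-1)$. But then $I$ misses $W_h$. This proves the claim.

For this $k$, let $\sigma$ be the Scharlemann face containing $e_{k-s}$ and $e_k$.
Let $B$ be a small neighborhood in $Q$ of $v_1$, $v_2$ and the sectors
$k-s,\dots,k-1$. It contains all the edges of $f_{k-1}$ and $f_k$. It is either a
disk or an annulus containing one component of $\bd Q$. Tube $B$ along $K_{01}$
and $K_{23}$, and compress along these two faces. On the capped-off genus two
surface, the two curves are either homologically independent or cobound an
annulus. In the second case the annulus contains all of $\bd B$, by the claim and
the incompressibility of $Q$. So in both cases we obtain a component $B'\cong B$
with $\bd B'=\bd B$, lying on the white side and having at least four fewer
intersections with $K$.

If $B$ is a disk, then $(Q-B)\cup B'$ is homotopic to $Q$, contradicting
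minimality. Otherwise write $Q=B\cup C$, where $C$ is an annulus containing the
edges of $\sigma$, and $B\cap C$ is a thin annulus around $e_{k-s}\cup e_k$. Tube
$C$ along $K_{12}$ and compress along $\sigma$, to get an annulus $C'$ on the
black side. By minimality, $(Q-B)\cup B'$ and $(Q-C)\cup C'$ are boundary
parallel, on the sides away from $Q$. The annulus
\[ Q^*=C'\cup(B\cap C)\cup B' \]
meets $K$ at most $n-2$ times. One side of $Q^*$ is obtained from the region
between $B$ and $B'$ by attaching a solid torus along a longitudinal annulus, and
so is the white side of $Q$. The other side of $Q^*$ is related in the same way to
the black side. Hence neither side of $Q^*$ is a parallelism, and $Q^*$ is
essential. This is a contradiction.

If $Q$ is a M\"obius band, apply the above to its double. By Lemma \ref{sch}(1),
the only Scharlemann cycles for the double are the doubles of level edges. An
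$x$-face gives an $x'$-face, for a label $x'$ over $x$, which is not such a bigon.
So there is none.
\end{proof}

\begin{lemma}\label{posfam}
Suppose $n\ge2$. Among the ends of a family of positive edges of $G$, no label
occurs twice except on a single level edge. Hence the family has at most
$(n+1)/2$ edges.
\end{lemma}

\begin{proof}
Otherwise the family contains a Scharlemann cycle of length 2, or a level edge
with a parallel edge on each side. These are excluded by Lemmas \ref{sch} and
\ref{xface}.
\end{proof}

Two nonparallel legs at a vertex $w$ form a properly embedded arc. If this arc is
essential we call $w$ a \emph{spanning vertex}. Otherwise it cuts off a disk
containing other vertices, which we call a \emph{cap} with apex $w$. In a graph
without caps, a spanning vertex has exactly two families of legs and any other
vertex has at most one.

\begin{lemma}\label{band}
Suppose $n\ge2$ and $H$ has no caps. Then for each $x$, the legs labeled $x$ of
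all the bands of $G$ with corner $(x,x+1)$ are parallel in $H$. Hence a family of
legs of $G$ has at most $n+1$ edges, and if it has $n+1$ then $H$ has a spanning
vertex.
\end{lemma}

\begin{proof}
If not, two such bands extend to a rectangle $R$ that contains $K_{x,x+1}$ and
meets $Q$ in arcs through $v_x$ and $v_{x+1}$, the first of which is essential in
$Q$. Then both arcs are essential in $N$, hence in $Q$, and they cut $Q$ into
rectangles $R_1,R_2$. After a perturbation, $R\cup R_i$ is an annulus or M\"obius
band meeting $K$ at most $j_i+1$ times, where $j_1+j_2=n-2$.

If $Q$ is a M\"obius band then so is one $R\cup R_i$, and it has smaller weight.
If $Q$ is an annulus, there are two possibilities. Either both are M\"obius bands,
and one has weight at most $n$; or both are annuli, and one has a nontrivial core
and is therefore essential. Each case contradicts the choice of $Q$. The last
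sentence of the lemma follows from Lemma \ref{basic}(2).
\end{proof}

Regard the grid as lying on the boundary of the universal cover of $M$. The leg
starting at a grid point ends on another boundary plane, its \emph{target}. Since
$M$ is simple, no nontrivial element of $\pi_1T_0$ fixes a target. Join adjacent
grid points whenever they are the ends of a corner of a band of $G$ or $H$. The
resulting connected sets of leg ends are called \emph{patches}. All legs of a
patch have the same target. So a patch is disjoint from its translates, and, as
$F_P$ and $F_Q$ are essential, it meets a grid line in the ends of at most one
family. We count patches up to translation by $\pi_1T_0$.

The \emph{width} $w$ and \emph{height} $h$ of a patch are the numbers of columns
and rows that it meets. Thus $\sum w$ and $\sum h$ are the numbers of families of
legs in $G$ and in $H$. A patch crosses $w-1$ strips between columns. If $m\ge2$
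and $G$ has no caps, the twin of Lemma \ref{band} shows that all these strips are
distinct modulo $m$. Hence
\begin{equation}\label{width}
\sum(w-1)\le m .
\end{equation}

Finally, let $\Gamma$ be any graph with legs in an annulus or M\"obius band. The
arcs in the frontier of a neighborhood of a component of $\Gamma$ are its
\emph{gaps}. Each runs from one leg to the next. A gap is \emph{trivial} if it
cuts off a disk disjoint from $\Gamma$. A \emph{leaf} is a vertex with exactly one
end of an interior edge, and an \emph{isolated} vertex is one with none.

\begin{lemma}\label{gap}
Suppose $\Gamma$ has no closed faces.

{\rm(1)} If every tree component has at least two nontrivial gaps, then each has
exactly two, and they are essential arcs. Every other component has just one
cycle, which is essential, and all its gaps are trivial.

{\rm(2)} If every leaf and isolated vertex has two nonparallel legs, then
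{\rm(1)} applies. Moreover, no vertex has three or more ends of interior edges,
and $\Gamma$ has no caps.
\end{lemma}

\begin{proof}
Suppose a component has a complementary disk missing the boundary of the surface,
and take an innermost such disk. It is not a face, so it contains a tree component
without legs, contrary to hypothesis. Thus each component has at most one cycle,
and this is essential.

Suppose some nontrivial gap is inessential, and choose one that cuts off a minimal
disk. This disk contains a tree component. At most one gap of that tree cuts off a
disk containing the tree, so another of its nontrivial gaps cuts off a smaller
disk, a contradiction. A tree has at most two essential gaps, and an essential
cycle meets every essential arc. This proves (1).

In (2), each leaf has a nontrivial gap between its own legs, and each isolated
vertex has at least two. So (1) applies, trees have at most two leaves, and other
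components have none. A cap would contain a cycle, a leaf or an isolated vertex,
which is now impossible.
\end{proof}

\section{The generic case}

In this section we assume that $m,n\ge2$, and that neither $P$ nor $Q$ is a
twice-punctured annulus with singular vertices. We shall reach a contradiction.

Call a subgraph $\Lambda$ of $G^+$ \emph{full} if it contains all vertices and
positive edges that lie in complementary disks of its subgraphs. Let
$\nu(\Lambda)$ be its number of vertices, reduced by one if $\Lambda$ lies in a
disk.

\begin{lemma}\label{count}
Let $\Lambda$ be full, with $\nu=\nu(\Lambda)$, and suppose it contains $s$
Scharlemann cycles. Then $\Lambda$ has at most $\nu+s$ $x$-edges if $x$ is a label
of a Scharlemann cycle, and at most $\nu$ otherwise. Its edges have at most
$(n+1)\nu$ ends in all, and at most $n\nu$ if no label is singular.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{xface} by Euler characteristic.
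Distinct Scharlemann cycles share no edges, so $3s\le\nu+s$, that is, $2s\le\nu$.
Thus two Scharlemann labels contribute at most $3\nu$ ends, and a level label at
most $2\nu$.
\end{proof}

A vertex is \emph{ordinary} if it is not singular and has at most one family of
legs. The vertices inside a minimal cap are ordinary.

\begin{lemma}\label{notboth}
At least one of $G$ and $H$ has no caps.
\end{lemma}

\begin{proof}
Otherwise let $U$ and $U'$ be the sets of vertices inside minimal caps of $G$ and
$H$, and put $k=|U||U'|$. There are $3k$ ends at $U$ with labels in $U'$. At most
$k$ belong to legs, by Lemma \ref{basic}(2). By Lemma \ref{count} and its twin, at
most $k$ are positive in $G$ and at most $k$ are positive in $H$. So all three
bounds are attained. In particular every vertex of $U$ has a leg, so none is
enclosed by a cycle. For $x\in U'$, the $x$-edges in the cap therefore form a tree
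spanning $U$ and the apex. Hence every interior edge in the cap is positive in
$G$, and the third bound is not attained.
\end{proof}

\begin{lemma}\label{ordinary}
Suppose $H$ has no caps, and let $u$ be an ordinary vertex of $G$.

{\rm(1)} There are at most $n$ negative ends and at least $n$ positive ends at $u$.

{\rm(2)} If $n=4$, and $G$ has a Scharlemann cycle with labels $(1,2)$ and an edge
with labels $(3,4)$, then there are at least five positive ends at $u$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset H^+$ consist of all the vertices and the edges that are
negative at $u$ in $G$. By the twin of Lemma \ref{count} it has at most $n$ edges.
If it has $n$ edges and every vertex of $H$ has a leg, then no component of
$\Gamma$ has a complementary disk, so each contains an essential cycle.

By Lemma \ref{band}, (1) can fail only if $u$ has $n+1$ legs and $n$ negative
ends. Then $H$ has a spanning vertex $v$, and the cycles just found can meet the
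arc formed by its legs only at $v$. They are two-sided, so $Q$ is an annulus and
$\Gamma$ is connected. Hence $H$ has no negative edges, and $G$ has no positive
ones. This gives $3n=2n+1$, which is false.

In (2) we may assume that $u$ has at least four legs, so every vertex of $H$ has a
leg. The vertices $v_3$ and $v_4$ lie in the same region of the complement of the
Scharlemann cycle, so their legs go to the same component $\bd_1$ of $\bd Q$. By
Lemma \ref{sch}(2) there is no band with corner $(3,4)$. Thus $u$ has exactly four
legs. Suppose it has four negative ends, and take the cycle of $\Gamma$ nearest
$\bd_1$. One of $v_3,v_4$ has the opposite sign to this cycle, and lies between it
and $\bd_1$. The component of that vertex contains a nearer cycle, a
contradiction.
\end{proof}

\begin{lemma}\label{block}
Suppose $H$ has no caps. There is no nonempty set $U$ of ordinary vertices of $G$
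such that the positive edges at $U$ form a graph which lies in a disk and has at
most one vertex outside $U$.
\end{lemma}

\begin{proof}
Suppose there is. A vertex enclosed by a cycle of this graph is ordinary. So,
passing to an innermost end block, we get a full subgraph $\Lambda$ with vertex
set $U\cup\{w\}$, containing all the positive edges at $U$, which is either a
single family or fills a disk with $w$ on its boundary. The first case is excluded
by Lemmas \ref{posfam} and \ref{ordinary}(1).

The ends of $\Lambda$ at each vertex are consecutive, so at each vertex of $U$ they
include every label. By Lemma \ref{count}, a nonsingular label $x$ occurs in
$\Lambda$ exactly once at each vertex of $U$, and not at $w$. Hence all vertices of
$\Lambda$ lie on the boundary of the disk, and the $x$-edges form a spanning tree.
Since $w$ has at least two ends in $\Lambda$, there are two singular labels
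$(1,2)$, and $w$ has exactly two edges in $\Lambda$. Each nonsingular label occurs
at the far end of one of them, so $n=4$.

Some vertex of $U$ meets only two families of $\Lambda$, and so has at most four
positive ends. By Lemma \ref{ordinary}(2) there is no $(3,4)$-edge. Thus the
spanning tree of $4$-edges consists of $(1,4)$-edges. But $\Lambda$ has at least
$|U|+1$ $1$-edges, so some $1$-face has a $(1,4)$-edge on its boundary. This
contradicts Lemma \ref{xface}.
\end{proof}

The vertices inside a minimal cap would form such a set $U$. So by Lemmas
\ref{notboth} and \ref{block}, \emph{neither graph has caps}.

\begin{lemma}\label{singular}
If $G$ has singular vertices, then every negative edge of $G$ has an end at one of
them, and $G$ has no spanning vertex.
\end{lemma}

\begin{proof}
Cut $P$ along a one-sided loop at the singular vertex, or along an essential cycle
of length two through the singular vertices. Each piece $R$ is an annulus, whose
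inner boundary passes through two half-vertices of opposite signs. The other
vertices cannot be spanning, so they are ordinary. By Lemma \ref{block}, each
component of $G^+$ in $R$ that has an ordinary vertex contains an essential cycle.
We claim that $R$ has at most one such component.

If not, one of them, $\Lambda$, is separated from $\bd P$ by another. Let
$\Lambda_0$ be the subgraph spanned by its $j$ ordinary vertices. Both graphs are
full, and $\Lambda$ has at most $j+1$ vertices. The ordinary vertices have no legs,
so each has at least $2n$ positive ends. The total number of these ends is at most
the average of the numbers of ends in $\Lambda$ and $\Lambda_0$. By Lemma
\ref{count},
\[ 2nj\le(n+1)(j+\tfrac12). \]
We may replace $n+1$ by $n$ if no label is singular. We may also do so if $n=2$,
since a level label then occurs on every positive edge. So $n=3$, $j=1$, there is
a level label $1$, and equality holds. Thus $\Lambda_0$ has two loops, with labels
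$(1,1)$ and $(2,3)$. The second is a negative edge of $H$ joining its two ordinary
vertices, so the claim fails for $H$ too. Hence also $m=3$, and in each graph the
outer component is a single vertex, which is the only vertex with legs. In $G$
this vertex has at most one leg, three negative ends and four positive ends. Since
it has nine ends, the claim is proved.

The ordinary vertices in each piece therefore have the same sign, which gives the
first assertion. Suppose a singular vertex $u$ is spanning. If $P$ is a M\"obius
band, there is then no essential two-sided cycle. If $P$ is an annulus, there is no
essential positive cycle of sign opposite to $u$, although there are ordinary
vertices of that sign. Both contradict the first paragraph.
\end{proof}

By the twin of this lemma, if $G$ has singular labels then every positive edge
carries one. In Lemma \ref{count}, $\Lambda$ then has at most $\nu$ edges if there
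is a level label. It has at most $2(\nu+s)-3s\le2\nu$ edges if there are
Scharlemann labels, in which case $n\ge4$. So in all cases
\begin{equation}\label{sharp}
\text{a full subgraph $\Lambda$ of $G^+$ has at most $n\,\nu(\Lambda)$ ends.}
\end{equation}
In particular a positive family has at most $n/2$ edges.

\begin{lemma}\label{nospan}
Neither graph has a spanning vertex.
\end{lemma}

\begin{proof}
Suppose $G$ has one. Cut $P$ into rectangles along one essential arc of legs
through each spanning vertex. Suppose a rectangle contains $j\ge1$ other vertices.
They are ordinary by Lemma \ref{singular}. By Lemma \ref{block} each is joined to
both half-vertices by positive paths, so the rectangle has no negative edges. Each
of the $j$ vertices then has at least $2n-1$ positive ends. Averaging
\eqref{sharp} as in the last proof gives
$(2n-1)j\le\frac12\bigl(n(j+1)+n(j-1)\bigr)$, which is false.

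So every vertex of $G$ is spanning. There are $2m$ families of legs, and at most
one interior family in each of the $m$ rectangles. Each vertex has at most $3n/2$
ends of interior edges, so the total number $L$ of legs is at least $3mn/2$. If $H$
has no spanning vertex then $L\le n(m+1)$. Hence $m=2$, and every family of legs of
$H$ has three edges. By \eqref{width} there is then only one patch, of width $3$,
whereas $\sum w=4$. Therefore every vertex of $H$ is spanning as well.

Let $G$ and $H$ have $\xi m$ and $\eta n$ positive families. A positive family of
$G$ has at most $n/2$ edges, and they lie in distinct negative families of $H$. So
the number of interior edges is at most
\[ mn\bigl(\xi\min(\tfrac12,1-\eta)+\eta\min(\tfrac12,1-\xi)\bigr)\le\tfrac12mn, \]
and $L\ge2mn$. We may assume $m\ge n$. Let $k$ be the number of patches. We have
$\sum w=2m$ and $\sum h=2n$, so $k\ge m$ by \eqref{width}. Hence
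\[ 2mn\le L\le\sum wh\le(2m-k)(2n-k)+2m+2n-k\le2mn-m^2+m+2n. \]
It follows that $m=n=2$ or $m=n=3$. In the second case equality holds, so some
patch is a complete $4\times4$ square. This meets its translate by $t=(3,3)$, which
is impossible.

Let $m=n=2$. Then $k=2$. No patch is a complete $3\times3$ square, and $L$ is
even, so $L=8$. There are two interior edges $e,e'$, and every vertex has four legs
and one end of each of $e,e'$. Up to symmetry there are three possibilities for the
sizes of the patches.

\emph{Sizes $2\times2$ and $2\times2$.} The patches cross strips of different
parities, so they are $[0,1]^2$ and $[1,2]\times[y,y+1]$ with $y\in\{1,3,5\}$.
These overlap on $T_0$, at $(1,1)$, $(2,3)$ or $(1,6)$ respectively.

\emph{Sizes $3\times2$ and $1\times2$.} The patches must be $[0,2]\times[0,1]$ and
$\{1\}\times[3,4]$. Then the ends of $e,e'$ are adjacent at $u_0$ but not at $u_1$.
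This is impossible, since at either vertex they are adjacent exactly when $e,e'$
lie in the same rectangle.

\emph{Sizes $3\times3$ and $1\times1$.} The first patch lies in $[0,2]^2$, and
contains all three points of its middle row and of its middle column. The second
has odd coordinates. So the two families of legs are adjacent at $u_1$ and at
$v_1$, and $e,e'$ are parallel in both graphs, contrary to Lemma \ref{basic}(2).
\end{proof}

\begin{proposition}\label{generic}
The generic case does not occur.
\end{proposition}

\begin{proof}
Every vertex now has at most one family of legs, so there are at most $mn$ legs. By
\eqref{sharp} and its twin, $G$ has at most $mn$ positive and at most $mn$ negative
ends. Equality must hold throughout. So every vertex of $G$ has $n$ legs, every
vertex of $H$ has $m$ legs, and every component of $G^+$ contains an essential
cycle.

Given a component of $\bd P$, take a smallest annulus between it and an essential
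positive cycle. Every vertex in this annulus is joined to the cycle by a positive
path within it, so all interior edges in it are positive. Hence the two ends next
to any family of legs of $G$ are positive in $G$. The same holds for $H$.

A patch has $m$ points in each row that it meets and $n$ in each column, so we may
take it to be $[0,m-1]\times[0,n-1]$. The end at $(m-1,n)$ is positive in $G$, and
the end at $(-1,0)$ is positive in $H$. These points differ by $t$, contradicting
Lemma \ref{basic}(1).
\end{proof}

\section{Twice-punctured annuli}

In this section $m\ge2$, $Q$ is an annulus with $n=2$, and $G$ has a Scharlemann
cycle. Call its side of $Q$ black and the other side white. We may assume that
black corners join $(x,0)$ to $(x,1)$. White corners then join $(x,1)$ to
$(x-m,0)$, where $x$ is taken modulo $3m$. Both vertices of $H$ are singular, so
$H$ has no caps. The positive edges of $G$ form two families $A,B$ in $H$, each of
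size at most $m$, and every Scharlemann cycle uses both. The negative edges of $G$
are essential loops in $H$.

\begin{lemma}\label{white}
The graph $G$ has a white closed face. The components of $\bd Q$ cut $\bd N$ into
two annuli, and a family of legs of $G$ has at most two edges.
\end{lemma}

\begin{proof}
Suppose all closed faces are black. Replace each of them, together with its edges,
by a star joining a new central vertex to its corners. The new graph has no closed
faces. A leaf or isolated vertex has at least four legs, which are not all parallel
by Lemma \ref{band}. The center of a Scharlemann face has valency at least three,
contrary to Lemma \ref{gap}(2).

Tube $F_Q$ along the white annulus of $T_0$ and compress along a white closed face.
This gives an annulus in $M$ bounded by $\bd Q$, which must be boundary parallel.
With Lemma \ref{sch}(2), this proves the second assertion. The two legs of a band
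therefore end on different components of $\bd Q$. So the first and last of three
parallel legs would be parallel in $H$ too.
\end{proof}

\begin{lemma}\label{bigon}
The graph $G$ has two parallel negative edges.
\end{lemma}

\begin{proof}
If not, every interior family is a single edge. A family of any kind then accounts
for at most two of the $6m$ ends, so there are at least $3m$ families. By Euler
characteristic there are at most $3m$, with equality only if every face other than
a band is a disk with three edges.

Consider the black face at a negative edge. If it has two legs, these make one
vertex of $H$ spanning, although the other has an essential loop. If it is closed,
its boundary crosses the black tube algebraically once. This is impossible on a
torus where it is disjoint from a Scharlemann cycle of length $3$. So there are no
negative edges, and there are Scharlemann cycles of length $3$ of both colors.

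Let the edges of $A$ run from $(x,0)$ to $(x+\alpha,1)$, and those of $B$ from
$(x,0)$ to $(x+\beta,1)$. We may assume that the black cycle has two edges in $A$,
and that the ends of $A$ in row $0$ lie in $[0,m)$. The black cycle has ends
$x,x+\alpha\in[0,m)$ of $A$, with $0<|\alpha|<m$, and an end $x+2\alpha$ of $B$.
Also $2\alpha+\beta\equiv0\pmod{3m}$.

The white cycle has steps $\alpha-m$ and $\beta-m$. If it had two edges in $B$, then
$\alpha+2\beta\equiv0$, so $m$ would divide $\alpha$. Hence it has ends
$y,y+\alpha-m\in[0,m)$ of $A$, and an end $y+2\alpha-2m$ of $B$. Now
$0\le x<m-\alpha\le y<m$. So these two ends of $B$ in row $0$ differ by
$x-y+2m\in(m,2m)$, which contradicts $|B|\le m$.
\end{proof}

\begin{proposition}\label{two}
Up to homeomorphism, at most one triple $(M,r_1,r_2)$ satisfies the assumptions of
this section, and for it $\bd M$ consists of two tori.
\end{proposition}

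\begin{proof}
By Lemma \ref{bigon} both vertices of $H$ have loops. So every arc of $F_P\cap F_Q$
is an edge, and the legs at $v_0$ and at $v_1$ go to different components of
$\bd Q$. By Lemma \ref{white} the two vertices have equally many legs, and hence
the same number $\lambda$ of loops. We have $1\le\lambda\le(m+1)/2$ by Lemma
\ref{posfam}.

Put $a=|A|$, $b=|B|$ and $c=a+b$. In row $0$ we may assume that $A$ occupies
$[0,a)$, that $B$ occupies $[a,c)$, and that the loops join $c+i$ to $-1-i$ for
$0\le i<\lambda$. Then in row $1$, for some $\theta$, $B$ occupies
$[\theta,\theta+b)$, $A$ occupies $[\theta+b,\theta+c)$, and the loops join
$\theta+c+j$ to $\theta-1-j$. The other positions are legs. A black Scharlemann
cycle has a corner from $B$ in row $1$ to $A$ in row $0$, so we may take
$|\theta|<m$.

A black bigon between loops $i$ and $j$ requires either $\theta\equiv0$, or
$\theta\equiv c+i+j+1=3m/2$. For a white bigon, replace $\theta$ by $\theta-m$. So
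either $\theta=0$, or $\theta=-m/2$ and $c<3m/2<c+2\lambda$.

By Euler characteristic, $G$ has at least $c+2\lambda-m$ closed faces. A closed
face contains equally many loops at $v_0$ and at $v_1$. So at most $\lambda$ closed
faces of each color are not bounded by Scharlemann cycles.

Suppose $\theta=-m/2$. Then $\lambda\le m/2$, and each $(c+i,1)$ is a leg. So all
black closed faces are bounded by Scharlemann cycles, whose corners lie in
$[0,c-m/2)$. In particular $c>m/2$. No white corner joins two positive edges. Hence
\[ c+2\lambda-m\le\tfrac13(c-m/2)+\lambda, \]
that is, $c+3(c+2\lambda)\le5m$. But the left side exceeds $m/2+9m/2$.

Thus $\theta=0$. There are at most $c/3+\lambda$ black closed faces, so the number
$f$ of white closed faces satisfies
\begin{equation}\label{f}
f\ge\tfrac23c+\lambda-m .
\end{equation}
White corners from $B$ in row $1$ lead into $[2m,3m)$, so there is no white
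Scharlemann cycle. Hence $f\le\lambda$ and $c\le3m/2$. A white closed face contains
a loop $j$ at $v_1$ for which the adjacent end $(2m-1-j,0)$ is not a leg. Since
$f\ge1$, the intervals $[2m-\lambda,2m)$ and $[c,c+\lambda)$ overlap. Each common
point gives a label that occurs twice on the loops at $v_0$, so by Lemma
\ref{posfam} there is only one. Therefore $c+2\lambda=2m+1$ or $c=2m-1$. The second
equation forces $(m,c,\lambda)=(2,3,1)$, which also satisfies the first.

So only $j=\lambda-1$ is possible, and $f=1$. Now \eqref{f} gives
$\lambda\ge m-1$. Since $c\ge3$, we get $c=3$, $\lambda=m-1$ and $m\in\{2,3\}$. The
white face passes from $(m+1,1)$ to $(1,0)$, and then along an edge to $(0,1)$ if
$b=2$, or to $(2,1)$ if $b=1$. If $b=2$ it next meets the leg $(2m,0)$. If $b=1$ and
$m=3$, it goes on through $(8,0)$ and $(3,0)$ to the leg $(6,1)$. So $m=2$ and
$b=1$.

This determines the boundaries of the black triangle and the white quadrilateral on
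a neighborhood of $T_0\cup F_Q$. Each is nonseparating on its component of the
frontier, which is a twice-punctured torus. After adding neighborhoods of the two
faces, the frontier consists of two incompressible annuli. These are boundary
parallel, so the resulting manifold is $M$.
\end{proof}

\section{Once-punctured surfaces}

Now let $n=1$. We describe ends by their positions in row $0$. The end above $x$ is
$t(x-m,0)$, and the end below $x$ is $t^{-1}(x+m,0)$.

Let $X_0$ be a regular neighborhood of $T_0\cup F_Q$. It is $T_0\times I$ with a
1-handle attached. Its frontier $S_0$ consists of the double cover of $F_Q$ and an
annulus parallel into $T_0$. It is a four-punctured sphere if $Q$ is an annulus, and
a twice-punctured torus if $Q$ is a M\"obius band. The face cut off by a trivial gap
of $G$ meets $S_0$ in an arc. Adding a neighborhood of this face cuts the frontier
along the arc, and does not change the homeomorphism type of $X_0$. The next
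argument follows \cite[Proposition 7.1]{GW2}.

\begin{lemma}\label{unique}
If the arcs of two trivial gaps cut $S_0$ into a single annulus, then they determine
$(M,r_1,r_2)$, and $\bd M$ consists of two tori.
\end{lemma}

\begin{proof}
Let $X_1$ be $X_0$ with neighborhoods of the two faces added. Its frontier is not
boundary parallel, since $X_1\cong X_0$ is $\bd$-reducible. So the frontier is
compressible, and its boundary curves bound disks in $\bd M$. These disks lie outside
$X_1$, because $X_1\cap\bd N$ is connected and contains $\bd Q$. As $M$ is
irreducible, it is obtained from $X_1$ by adding a 2-handle along the frontier.
\end{proof}

We now construct the magic block. Let $Q$ be a M\"obius band. Take in $F_Q$ a leg $E$
with its end at $0$, and a disjoint one-sided loop $\ell$ with ends $\ell^+=m$ and
$\ell^-=2m$. Let $\delta$ be the arc on $S_0$ that follows $E$, the corner above
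$\ell^+$, the loop $\ell$, the corner below $\ell^-$, and $E$ again. It joins the two
components of $\bd S_0$. A \emph{magic triangle} is a disk outside $X_0$ bounded by
$\delta$ and an arc in $\bd M$.

The \emph{magic block} $X$ is the union of $X_0$ and a neighborhood of a magic
triangle. Its frontier $S$ is a once-punctured torus, and so is $X\cap\bd N$. The loop
$\ell$ and the corner between its ends give a curve $\gamma$ on $S$. The triangle
extends to a pair of pants $F'\subset X$, bounded by $\gamma$, a curve on $T_0$ of the
slope of $F_P$, and a curve on $\bd N$ meeting $\bd Q$ once. All these data are unique
up to homeomorphism. We say that $M$ is \emph{of magic type} if it contains a magic
triangle, and either $\bd Q$ lies on a torus component of $\bd M$ or $\gamma$
satisfies the condition in Theorem \ref{main}(5).

We write $\ell'$ for the two-sided loop that runs along $E$, around $\bd Q$, and back.

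\begin{lemma}\label{second}
Suppose some face of $G$ is a magic triangle. If $G$ has a trivial gap whose sequence
of families in $H$ is neither $(E,\ell,E)$ nor $(E,\ell,\ell',\ell,E)$, then $M$ is of
magic type.
\end{lemma}

\begin{proof}
Edges are essential in $F_Q$, so the arc of a gap meets the annular part of $S_0$
minimally. Its isotopy class therefore determines its sequence of families. The two
excluded sequences belong to the essential arcs of $S_0$ that are disjoint from
$\delta$ and inessential in $S$. So the given arc cuts $S$ into an annulus, and Lemma
\ref{unique} applies.
\end{proof}

\begin{proposition}\label{oneone}
If $m=n=1$, then either $M$ is of magic type, possibly after exchanging $P$ and $Q$,
or Theorem \ref{main}{\rm(4)} holds.
\end{proposition}

\begin{proof}
If there is an interior edge, we may assume that it is negative in $H$. Then $Q$ is a
M\"obius band, and $G$ consists of a leg and an essential two-sided loop. One face is a
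magic triangle. The other is an annulus from $\gamma$ to $\bd M$, or a M\"obius band
bounded by $\gamma$.

Otherwise there are three legs. By Lemma \ref{basic}(2) each graph has exactly one
band, and the two bands share one leg. Let $V$ be a neighborhood of $T_0$ and the two
bands, with frontier $T'$. Outside $V$, the surfaces $F_P$ and $F_Q$ are rectangles
$D_P$ and $D_Q$, each with two sides on $T'$. Put $a=(2,-1)$ and $b=(-1,2)$ in the
grid. The sides of $D_Q$ have slopes $a$ and $a+b$, and those of $D_P$ have slopes $b$
and $a+b$. The filling slopes are $2a+b$ and $a+2b$.

Any arc of $D_P\cap D_Q$ separates the two sides on $T'$ in each rectangle. If there is
such an arc, take the one nearest in $D_Q$ to the side of slope $a$. The part of $D_Q$
that it cuts off, and the two halves of $D_P$, are the pages of a hexagonal block. If
there is none, the two sides of slope $a+b$ are parallel in $T'$. Slide that side of
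$D_Q$ across $T'$ and a short way onto $D_P$. Again we get three pages.
\end{proof}

From now on $m\ge2$. First suppose that \emph{$Q$ is an annulus, or $Q$ is a M\"obius
band and $H$ has no two-sided loop}. Then $H$ has at most two families $E,E'$ of legs,
of sizes $\beta,\beta'$, and one family $\ell$ of $p\le m$ loops. Their ends occupy
\[ E=[0,\beta),\quad \ell^+=[\beta,\beta+p),\quad E'=[\beta+p,3m-p),\quad
\ell^-=[3m-p,3m). \]
The end $\beta+i$ is joined to $3m-1-i$ if $Q$ is an annulus, and to $3m-p+i$ if $Q$ is
a M\"obius band. Let $g\in\pi_1M$ carry the lifted edges starting at $\ell^+$ to those
starting at $\ell^-$, with directions reversed. Since $\ell$ is essential,
$g\notin\pi_1T_0$.

Each vertex of $G$ has at most one end in $\ell^+$ and one in $\ell^-$. So it has a
leg, and the components of $G$ are isolated vertices, paths and cycles. There are no
closed faces. For if $Q$ is an annulus, Lemma \ref{posfam} shows that every path is a
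single edge, and that the only possible cycle is one one-sided loop. If $Q$ is a
M\"obius band, a closed face would give a relation $(hg)^k=1$ with $h\in\pi_1T_0$, but
$\pi_1M$ is torsion free.

\begin{lemma}\label{noband}
In this situation $G$ has no bands.
\end{lemma}

\begin{proof}
A patch is disjoint from its translates. So a band joins $E$ to $E'$, all bands have
their lower ends in the same family, say $E$, and no three legs of $G$ are parallel. If
$c,c'$ are the targets of $E,E'$, then a band gives $c'=\rho t^{-1}c$.

Suppose a leaf has a band, with lower end $x$. Then $0\le x<m-p$, so the third end
$x+m$ of the leaf lies in $\ell^+$. Hence $m<\beta+p$ and $\beta<2m-p$. These
inequalities show that a leg directly above or below an end in $\ell^+$ has target $tc$
or $t^{-1}c'$, and that a leg directly above or below an end in $\ell^-$ has target
$tc'=\rho c$ or $t^{-1}\rho c=c'$. The two triangular faces of $H$ show that
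$g\{c,c'\}=\{c',\rho c\}$. So a trivial gap along a single interior edge would make $tc$
or $t^{-1}c'$ equal to $c$ or $c'$, which is impossible.

Every path has two gaps of this kind, and a third nontrivial gap at its leaf in
$\ell^-$. Every isolated vertex has at least two nontrivial gaps. This contradicts Lemma
\ref{gap}(1).

Thus no leaf has a band, and Lemma \ref{gap}(2) applies. So $G$ has no caps, and leaves
and isolated vertices are spanning. If an isolated vertex has a band, then there is only
one patch, and by \eqref{width} $G$ has at most $m+1$ families of legs. No other vertex
is then spanning, so the other vertices lie on essential cycles. These would have to
cross the legs of the isolated vertex.
\end{proof}

\begin{proposition}\label{oneA}
In this situation, either $M$ is of magic type, or $(M,r_1,r_2)$ is one of at most two
triples, for which $\bd M$ consists of two tori.
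\end{proposition}

\begin{proof}
By Lemmas \ref{noband} and \ref{gap}, $G$ has no caps and no isolated vertices. Its
cycles are essential, its leaves are spanning, and all gaps along interior edges are
trivial.

Let $Q$ be an annulus. There is a path, hence no cycle, so all $m$ vertices are spanning.
There are at most two patches, so \eqref{width} gives $m=2$. Then $p=1$ and
$\beta=\beta'=2$. The two trivial gaps join disjoint pairs of components of $\bd S_0$, and
Lemma \ref{unique} gives one triple.

Let $Q$ be a M\"obius band, with $\beta\ge\beta'$. Suppose first that $p=m$ and
$\beta=\beta'$. Then $G$ consists of $m/2$ essential two-sided cycles, each with legs on
both sides, so $m=2$. There are two gaps. Across a face of $H$, the grid square above
$[i,i+1]$ is joined to the square below $[i+3,i+4]$, which on $T_0$ is the square above
$[i-1,i]$. So the two arcs cut $S_0$ into a connected surface, necessarily an annulus.
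Lemma \ref{unique} gives the second triple.

In all other cases $2\beta+p>2m$ and $\beta+p>m$. Take the loop with
$i=\max(0,m-\beta)$. There is a leg of $E$ above its end in $\ell^+$, and another below its
end in $\ell^-$. The corresponding face is a magic triangle. If $\beta'>0$, some trivial
gap contains a leg of $E'$, and Lemma \ref{second} applies.

If $\beta'=0$, then $3m-2p\le m+1$ by Lemma \ref{band}, so $p=m$. Every vertex of $G$ has a
leg and an essential two-sided loop, so $m=2$ and $P$ is an annulus. The part of $P$ between
the loops is bounded by two copies of $\gamma$. With an annulus in $S$ it forms a torus,
since $M$ contains no Klein bottle. If this torus is boundary parallel, then $\gamma$ is
joined to $\bd M$ by an annulus outside $X$. Otherwise, as $\gamma$ is nontrivial in
$\pi_1M$, it bounds a solid torus outside $X$. Then $\gamma$ winds around this solid torus
at least twice, because $P$ is not boundary parallel.
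\end{proof}

\begin{proposition}\label{oneB}
If $Q$ is a M\"obius band and $H$ has a two-sided loop, then $M$ is of magic type.
\end{proposition}

\begin{proof}
Now $H$ has at most one family $E$ of legs, so $G$ has no bands. It has a family $\ell$ of
$p\le m$ one-sided loops, and a family $\ell'$ of $\lambda$ two-sided loops, where
$1\le\lambda\le(m+1)/2$. Choose the origin so that $\ell$ joins $x$ to $x+p$ for
$-p\le x<0$. Then $\ell'$ joins $x$ to $\iota(x)=-1-x$ for $p\le x<p+\lambda$, and $E$
occupies $[p+\lambda,3m-p-\lambda)$.

Suppose $p=m$. Every vertex of $G$ has a loop in $\ell$, and these loops are essential. An
edge of $\ell'$ joins two of them, so there is a closed face with sequence
$(\ell,\ell',\ell,\ell')$. Its boundary on $S_0$ is the frontier of a neighborhood of
$\delta\cup\bd S_0$. This neighborhood and the face form an annulus in $M$ with spanning arc
$\delta$. The annulus is boundary parallel, so there is a magic triangle and $\bd Q$ lies on
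a torus.

Suppose $d=m-p>0$. The edges of $\ell$ form $d$ paths in $G$, whose vertex sets are the
residue classes modulo $d$ in $[0,m)$. The interval $E$ has at least $2d-1\ge d$ points and
the same center as $[m,2m)$. So each of these paths has a leg.

The reflection $\iota$ permutes the paths and exchanges above and below. Follow the boundary
of a face along one of the paths until it reaches an end $x$ of $\ell'$. Since $\ell'$ is
negative in $G$, the boundary continues from $\iota(x)$ along the mirror image of the route
that it would have taken past $x$. So, modulo $\iota$, a closed face would go all the way
around one of the paths without meeting a leg. Hence there is no closed face.

By Lemma \ref{gap}(2), every vertex has a leg and there are no caps. The first fact gives
$p+\lambda\le m$, and the second gives $3m-2(p+\lambda)\le m+1$. Thus $p+\lambda=m$ and
$p\ge1$. Every vertex has exactly one leg, so all gaps are trivial. Each edge of $\ell$ lies
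on a magic triangle. Since $p+m\in E$, some gap begins $(E,\ell',\dots)$, and Lemma
\ref{second} applies.
\end{proof}

\section{The manifolds}

Write $D(a,b)$ and $A(a)$ for Seifert fibered spaces over the disk and the annulus with
singular fibers of the indicated orders. Write $\cup$ for a gluing along a torus on which the
fibers do not match. We need the following facts. In the formulas, leaving a torus unfilled
corresponds to deleting a fiber.

\begin{itemize}
\item[(a)] The exceptional slopes of $M_3$ are $\infty,0,1,2,3$, and
\[ M_3(0,\cdot,\tfrac pq)=D(2,3)\cup A(|q|),\qquad
M_3(3,\cdot,\tfrac pq)=D(2,|p-q|)\cup A(2). \]
Also $M_3(\frac12,4,\cdot)$ is a graph manifold \cite{MP}. (That paper uses the mirror image
of $M_3$.)
\item[(b)] $M_2(1)=D(2,3)$ and $M_2(3)=D(3,3)$. The manifolds $M_2(0)=M_3(-1,\cdot,-1)$ and
$M_2(4)=M_3(3,\cdot,-1)$ are graph manifolds that are not Seifert fibered, and the first
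contains a nonseparating torus \cite{MP,GW1}.
\item[(c)] $M_4(-1,x,y,z)=M_3(x+1,y,z+1)$, and
$M_4(2,\frac ab,\frac cd,\frac ef)=D(|a-b|,|e-f|)\cup D(2,|c|)$ \cite{MPR,ALR}.
\item[(d)] Filling two tori of $M_4$ along slopes outside
$\{\infty,0,1,2,-1,\frac12,\frac32,3\}$ gives a hyperbolic manifold
\cite[Section 3.5]{MPR}; see also \cite{Ma}.
\end{itemize}

\begin{lemma}\label{hex}
If $M$ contains a hexagonal block, then $\bd M$ has a component of genus at least two.
\end{lemma}

\begin{proof}
Suppose that the block meets a torus of $\bd M-T_0$. Let $\pi_1M$ act on the sphere at
infinity, with $\pi_1T_0$ acting by translations and with a lift of that torus at $0$. The
pages show that their common side has lifts joining $0$ to $a$ and $0$ to $b$. So some
$s\in\pi_1M$ fixes $0$ and sends $a$ to $\pm b$. As $s$ is parabolic, $s'(z)=(s(z)/z)^2$. Then
$z\mapsto s(z+a)\mp b$ is an element of $\pi_1M$ that fixes $0$ with derivative
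$(b/a)^2\ne1$. This is impossible at a parabolic fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In cases (1)--(3), $M$ is hyperbolic and both fillings are graph manifolds with nonempty
boundary, by (a)--(d). So they are annular by $(*)$.

Now suppose both fillings are annular. By Propositions \ref{generic}, \ref{two},
\ref{oneone}, \ref{oneA} and \ref{oneB}, either (4) holds, or $M$ is of magic type, or
$(M,\{r_1,r_2\})$ is one of at most three further examples, each bounded by two tori.

Let $\widehat X$ be $X$ with a 2-handle attached along $\bd S$. If $M$ is of magic type and
$\bd Q$ lies on a torus, then $\bd S$ bounds a disk in $\bd M$, so $M$ is the union of
$\widehat X$ and another manifold along a torus. Apply this to $M_3$ with the slopes $0,3$. It
has three boundary tori, so by Lemma \ref{hex} it is of magic type. Since it is simple,
$\widehat X=M_3$. By (a), the boundary of $M_3(0,\cdot,\cdot)$ lies in a product of a pair of
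pants and a circle, whose fiber is the meridian. Hence the M\"obius band has slope $3$, and
$\gamma$ is a meridian. This justifies the description of $X$ in the introduction.

For any simple $M$ of magic type with $\bd Q$ on a torus, the manifold glued to
$\widehat X=M_3$ is a solid torus or a product, and (1) holds. Every other manifold of magic
type satisfies (5).

The three examples in (2) and (3) have the following pairs of fillings:
\[ \bigl\{M_2(0),\ D(3,3)\bigr\},\qquad \bigl\{M_2(0),\ D(3,3)\cup A(2)\bigr\},\qquad
\bigl\{M_3(\tfrac12,4,\cdot),\ D(2,4)\cup A(3)\bigr\}. \]
These pairs are distinct. Neither $M_2(0)$ nor $D(2,4)\cup A(3)$ is one of the fillings
displayed in (a), so the examples do not satisfy (1). By Lemma \ref{hex} they do not satisfy
(4). Hence they are exactly the three further examples. This proves that one of (1)--(5) holds,
and with Lemma \ref{hex} it proves the last sentence of the theorem.

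It remains to show that (4) and (5) give annular fillings. A 3-manifold containing a properly
embedded M\"obius band or nonseparating annulus contains an essential sphere, disk or annulus.
In (4), each slope of the block is the boundary slope of a once-punctured annulus or M\"obius
band, obtained by extending two pages across $V$. An annulus meeting the core once is
nonseparating, so $(*)$ applies.

In (5), $M(3)$ contains a M\"obius band. In $M(0)$ the pair of pants $F'$ extends to an annulus
from the boundary to $\gamma$, which meets the core once. Either it extends further to a
properly embedded nonseparating annulus, or together with the given solid torus it has a
neighborhood whose frontier is an annulus winding at least twice around a solid torus. That
frontier is essential unless $M(0)$ is $\bd$-reducible. In each case $(*)$ applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{seifert}]
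A Seifert fibered space with boundary is annular or a solid torus. By
\cite[Corollary 1.2]{GW2} and $(*)$, we need only exclude cases (1)--(3) of Theorem \ref{main}.
In (2) and (3), one filling is $M_2(0)$ or $D(2,4)\cup A(3)$, and neither is Seifert fibered.
In (1), fact (a) shows that $M(0)$ is Seifert fibered only if $M=M_3(\cdot,\cdot,p)$ for an
integer $p$. Then $|p-1|\ge2$, so $M(3)=D(2,|p-1|)\cup A(2)$ can be Seifert fibered only if its
first piece has a second fibration. This forces $p=-1$, and then $M(3)=M_2(4)$, which is not
Seifert fibered.
\end{proof}

\end{document}
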